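# MULTIPOLE MOMENTS AND DUALITY TO ALL ORDERS IN α′

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The action of duality based on time translation is determined for stationary, asymptotically flat string configurations with no spatial symmetry, in any dimension $D\ge4$ and to all orders in $\alpha'$. Duality, and the whole group $O(1,p)\times O(1,q)$ containing it, acts on every multipole moment linearly and without corrections. These moments fix the transformed field to all orders in $1/r$. In four dimensions duality exchanges each mass moment with a dilaton moment, and each current moment with an axion moment. The monopole case is the rule of Burgess, Myers and Quevedo. Three applications follow. (1) The moments of the Kerr–Sen black hole obey infinitely many exact linear relations. (2) At leading order, every nonzero gravitational moment of the dual of a Kerr black hole has the opposite sign to that of Kerr. (3) At lowest order, a configuration and its dual can both have regular, maximally sliced interiors only if the configuration is self-dual.

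## 1 Introduction

The purpose of this article is to find how duality acts on the field of an arbitrary stationary, isolated source in string theory. We first recall what is known.

Duality [2] and its continuous relatives [3] turn one classical string solution into another. The rules are corrected order by order in $\alpha'$, and only the first few corrections are known [4]. It is therefore useful to have statements which do not depend on them. Burgess, Myers and Quevedo [1] found one for spherically symmetric fields in four dimensions. Duality based on time translation acts on the mass, dilaton charge, NUT parameter and axion charge by

$$2G_NM\leftrightarrow Q_D,\qquad 2N\leftrightarrow Q_A .\tag{1}$$

This is exact because higher-derivative terms cannot reach the $1/r$ part of the fields. They deduced that the dual of a Schwarzschild black hole has negative mass, and argued that dual configurations need not be equivalent.

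Falloff alone does not protect the higher moments. The $l$-th moment is read from the $r^{-l-1}$ part of the fields, which receives more and more corrections as $l$ grows. The closest later results known to us are of two kinds. Chen, Maldacena and Witten [5] obtained the thermodynamics of two-charge black holes from that of neutral ones to all orders. Higher moments have been computed at first order in $\alpha'$, for the Kerr–Sen solution, by constructing the corrected fields in a spin expansion [6] and then at arbitrary spin [7].

Our results may be summarized as follows.

1. The main result extends eq. (1) to all multipole moments, all $D\ge4$ and the full transformation group, to all orders in $\alpha'$. In particular, it gives every moment of a two-charge black hole exactly in terms of those of its neutral seed.

2. The reversal of the Schwarzschild mass extends to every nonzero moment of the dual Kerr metric. This is shown at leading nonvanishing order, for any subextremal spin, in the bosonic, heterotic and type II strings.

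3. At lowest order, regular configurations obey $Q_D\le2G_NM$, with equality only for self-dual ones. Duality reverses this inequality.

The mechanism behind the first result is that corrections carry too little angular momentum for their rate of falloff. This idea underlies Thorne's definition of multipoles and its extensions [8]. It was used in [9] to show that four-dimensional moments are insensitive to field redefinitions. We show that the coordinates it requires exist for the full string equations, and apply it to the unknown corrections to duality. The order-by-order reconstruction of a field from its moments follows the strategy of Simon and Beig [10].

§2 states what is needed from string theory, and §3 defines the moments. §4 derives their transformation law. §5 treats the rotating black hole, §6 the question of equivalence, and §7 gives the conclusions.

## 2 Stationary String Configurations

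This section fixes the fields and records the two properties of the $\alpha'$ expansion which are used later.

### 2.1 The Reduced Fields

Consider the bosonic, heterotic or type II string at tree level, compactified on a torus to $D\ge4$ dimensions, with Ramond–Ramond fields set to zero. There are $p$ left-moving abelian vectors $A^I$, $q$ right-moving ones $\bar A^J$, and moduli $\Sigma^{IJ}$. In the normalization of [1],

$$\mathcal L\propto e^{\phi}\sqrt{-G}\,\Big[R+(\nabla\phi)^2-\tfrac1{12}H^2-\tfrac18F^2-\tfrac18\bar F^2+\cdots\Big].$$

A stationary configuration may also be reduced along $t$ [11]. This leaves the following fields in $D-1$ dimensions:

- an Einstein-frame metric $\delta_{ij}+h_{ij}$;
- the scalar $\Phi=\phi+\frac12\log(-G_{tt})$ and a $(1+p)\times(1+q)$ matrix of scalars $X$;
- two-form field strengths $F=(F^0,F^I)$ and $\bar F=(\bar F^0,\bar F^J)$, and a three-form $H$.

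To linear order about flat space,

$$X=\begin{pmatrix}1+G_{tt}&\bar A^J_t\\ A^I_t&\Sigma^{IJ}\end{pmatrix},\tag{2}$$

and $F^0,\ \bar F^0,\ F^I,\ \bar F^J$ are the curls of $G_{ti}-B_{ti},\ G_{ti}+B_{ti},\ A^I_i,\ \bar A^J_i$.

### 2.2 The Transformations

The symmetries which preserve flat space form the group $K=O(1,p)\times O(1,q)$. Take $X$ to be a normal coordinate on the scalar coset. At lowest order in $\alpha'$, the element $(\Omega,\bar\Omega)$ then acts by

$$X\to\Omega X\bar\Omega^T,\qquad F\to\Omega F,\qquad \bar F\to\bar\Omega\bar F,\tag{3}$$

with $h,\Phi,H$ fixed. Duality based on time translation is the element $\Omega=\mathrm{diag}(-1,1,\dots,1)$, $\bar\Omega=1$.

### 2.3 Higher Orders

Let $u$ stand for any of the scalars and $\omega$ for any of the forms. Consider rotationally covariant monomials in $h,u,\omega$ and their partial derivatives. The *degree* of a monomial is its number of fields. Its *weight* is its number of derivatives, with each $\omega$ counted as one derivative.

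**(I)** The string field equations have the form

$$\partial^2u=\cdots,\qquad d\omega=\cdots,\qquad \partial\cdot\omega=\cdots,\qquad R^{(1)}_{ij}[h]=\cdots,\tag{4}$$

where $R^{(1)}_{ij}$ is the linearized Ricci tensor. The right-hand sides are formal sums of monomials. Those without $\alpha'$ have weight 2 and degree at least 2. Those multiplying $\alpha'^k$ have weight $2+2k$ and degree at least 1.

**(II)** Each element of $K$ extends to a map from solutions to solutions at all orders. This map is eq. (3) plus local corrections. The coefficient of $\alpha'^k$ consists of monomials of degree at least 1, whose weight exceeds that of the corrected field by $2k$.

Property (I) is the derivative expansion. Property (II) is the all-orders symmetry found by Sen and by Hassan and Sen [3]. We use nothing else about the corrections.

## 3 The Multipole Moments

The goal now is to find labels for a general configuration which play the role of the charges in eq. (1).

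### 3.1 Counting Powers of $r$

A *term of order $n$* is a tensor whose Cartesian components are $r^{-n}$ times a polynomial in $\log r$, with coefficients smooth on the sphere. A *far field* is a formal solution of eqs. (4) in which $h,u$ are series of terms of integer order $n\ge1$, and $\omega$ is such a series with $n\ge2$. This is what asymptotic flatness will mean. Coordinate changes are rotations composed with $x\to x+\xi$, where $\xi$ is a series of terms of order $n\ge0$.

NUT and magnetic charges are allowed, since only field strengths appear. Only finitely many powers of $\alpha'$ enter the equations at each order, so the source may be of string size.

Decompose each term into irreducible representations of $SO(D-1)$, rotating both the argument and the indices. The *spin* $l$ of a representation is the largest eigenvalue of the generator of rotations in a plane. A component of order $n$ and spin $l$ has *excess* $n-l$.

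Let $\mathcal F^e$ be the set of series all of whose components have excess at least $e$. In a product, orders add and spins at most add. Differentiation raises the order by one and commutes with rotations, and so does not change the spin. Thus

$$\mathcal F^e\cdot\mathcal F^{e'}\subset\mathcal F^{e+e'},\qquad \partial\mathcal F^e\subset\mathcal F^{e+1}.$$

Put $s=D-3\ge1$. Call the coordinates *adapted* if $h,u\in\mathcal F^s$ and $\omega\in\mathcal F^{s+1}$. In adapted coordinates

$$\text{a monomial of degree }k\text{ and weight }w\text{ lies in }\mathcal F^{ks+w}.\tag{5}$$

### 3.2 The Linear Solutions

**Lemma 1.** *Let $T$ be a term of order $n\ge1$. Suppose it is a harmonic scalar ($w=0$), a closed and divergence-free form ($w=1$), or the linearized Riemann tensor of a solution of $R^{(1)}_{ij}=0$ ($w=2$). Then $T$ has no logarithms, and all its components have excess exactly $s+w$.*

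*Proof.* In each case the Cartesian components of $T$ are harmonic. For the Riemann tensor this follows from the Bianchi identity. Hence $T=t(\partial)\,r^{-s}$, where $t(k)$ is a tensor-valued homogeneous polynomial of degree $n-s$, defined uniquely on the complex cone $k\cdot k=0$. (If $n<s$ then $T=0$.) The equations become $k\wedge t=0$ and $k\cdot t=0$ on each of the $w$ antisymmetric groups of indices.

Take $t$ to be the highest-weight vector of an irreducible component of the space of solutions. Its eigenvalue under rotation in the 1–2 plane is the spin $l$. Let $k_0$ be a null vector of eigenvalue $-1$. The group generated by the raising operators leaves $t$ invariant, and its orbit through the line $\mathbb Ck_0$ is dense in the cone. Therefore $t(k_0)\ne0$.

The equations force each index group of $t(k_0)$ to be the wedge product of $k_0$ with vectors orthogonal to the 1–2 plane. So the tensor $t(k_0)$ has eigenvalue $-w$. Rotating the argument contributes $n-s$, and hence $l=n-s-w$. ∎

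We also need a remark about pure gauge terms. Suppose a term $h'$ of order $n\ge1$ has vanishing linearized Riemann tensor. The sphere is simply connected, so a closed one-form of order $m\ge1$ is the gradient of a term of order $m-1$. Applying this twice to the linearized Christoffel symbols gives

$$h'_{ij}=\partial_i\xi_j+\partial_j\xi_i,\tag{6}$$

with $\xi$ of order $n-1$. By projection, $\xi$ may be taken to contain only the spins present in $h'$. The corresponding coordinate change removes $h'$. Otherwise it alters $h,u$ only beyond order $n$, and $\omega$ only beyond order $n+1$.

### 3.3 The Nonlinear Solutions

In adapted coordinates, define the *multipole moments* to be the part of $u$ with excess $s$, the part of $\omega$ with excess $s+1$, and the part of the Riemann tensor with excess $s+2$. By eq. (5), the linearized Riemann tensor gives the same result.

**Lemma 2.** *(a) Every far field has adapted coordinates, and its moments solve the linear equations of Lemma 1. (b) The moments are independent of these coordinates, apart from a rigid rotation and translation. (c) Two far fields with the same moments are related by a coordinate change.*

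*Proof.* (a) Suppose the terms of $h,u$ below order $n$, and of $\omega$ below order $n+1$, lie in the required spaces. Only these terms enter the right-hand sides of eqs. (4) at order $n+2$. By (I) and eq. (5), they contribute there with excess at least $\min(2s+2,\,s+4)\ge s+3$.

The operators on the left commute with rotations. So the parts of $h_n,u_n$ with excess at most $s$, and of $\omega_{n+1}$ with excess at most $s+1$, solve the linear equations. By Lemma 1, $u_n$ has nothing below excess $s$, and $\omega_{n+1}$ nothing below excess $s+1$. The part of $h_n$ below excess $s$ has zero linearized curvature, and is removed by eq. (6). This completes the induction.

(b) After a rotation, let two adapted systems be related by $x'=x+\xi$. Suppose the terms of $\xi$ below order $n$ lie in $\mathcal F^{s-1}$. The transformation law of the metric at order $n+1$ then shows that the symmetrized gradient of $\xi_n$ lies in $\mathcal F^s$. The part of $\xi_n$ below excess $s-1$ is therefore a Killing vector of flat space. It vanishes if $n>0$, and is a translation if $n=0$.

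Translations preserve every $\mathcal F^e$, so we may remove this one at the outset. Then $\xi\in\mathcal F^{s-1}$. Each factor of $\xi\cdot\partial$ or $\partial\xi$ raises the excess by at least $s$, and so the moments are unchanged.

(c) Suppose the two fields agree below order $n$, or below $n+1$ for $\omega$. Their difference at the next order solves the linear equations. By Lemma 1, the differences of $u$, $\omega$ and the curvature are differences of moments, and so vanish. The difference of the metrics is removed by eq. (6) with $\xi\in\mathcal F^{s-1}$. This keeps the coordinates adapted and the moments fixed, so the induction continues. ∎

## 4 The Action of Duality

### 4.1 The General Rule

We can now give the main result.

**Theorem.** *Let a far field in $D\ge4$ dimensions be transformed by $(\Omega,\bar\Omega)\in K$, with all $\alpha'$ corrections included. The moments of $X,F,\bar F$ transform by the uncorrected linear rule (3). The moments of $\Phi$, $H$ and the curvature are unchanged. Up to a coordinate change, the transformed far field is the only one with these moments.*

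*Proof.* Choose adapted coordinates for the original field. The matrices in eq. (3) are constant and do not act on spatial indices, so they preserve the excess. By (II) and eq. (5), every correction to $h$ or $u$ lies in $\mathcal F^{s+2}$, and every correction to $\omega$ lies in $\mathcal F^{s+3}$. The same coordinates are therefore adapted for the image, and the corrections do not contribute to its moments. Uniqueness is Lemma 2(c). ∎

The same count shows that the moments are unaffected by local field redefinitions whose extra terms are nonlinear or carry powers of $\alpha'$. The theorem thus holds in every such scheme, and the linear dictionary (2) is exact for moments. It also follows that any two completions of eq. (3) obeying (II) agree on all far fields, up to coordinates.

For example, let $m$ and $d$ be the moments of $1+g_{tt}$ and $1-e^\phi$, where $g=e^{2\phi/(D-2)}G$ is the Einstein metric. Duality reverses $X^{00}$, whose moments are $m-2d/(D-2)$, and it fixes $\Phi$. Hence

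$$\tilde m=-\frac{D-4}{D-2}\,m+\frac{4(D-3)}{(D-2)^2}\,d,\qquad \tilde d=m+\frac{D-4}{D-2}\,d .$$

### 4.2 Four Dimensions

For $D=4$ the curvature and the three-form have no moments, because their linear equations have no nonzero decaying solutions in three dimensions. The moments of a scalar form a series $\sum_lu_l/r^{l+1}$, with $u_l$ a spherical harmonic of degree $l$. Those of a two-form are dual to $-\nabla\sum_lu_l/r^{l+1}$. Denote $u_l$ by $[\,\cdot\,]_l$, where for a vector potential this refers to its gauge-invariant field strength. Define

$$\begin{aligned}
\mathcal M_l&=[1+g_{tt}]_l+i\,[g_{ti}]_l,\\
\mathcal D_l&=[1-e^\phi]_l+i\,[B_{ti}]_l,\\
\mathcal Q^I_l&=[A^I_t]_l+i\,[A^I_i]_l .
\end{aligned}$$

Up to normalization, $\mathcal M_l$ contains Thorne's mass and current moments. The monopoles are $\mathcal M_0=2G_NM+2iN$, $\mathcal D_0=Q_D+iQ_A$ and $\mathcal Q_0=Q_E+iQ_M$.

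By the theorem, $\mathcal M_l+\mathcal D_l$ is invariant under $O(1,p)$, and $(\mathcal M_l-\mathcal D_l,\ \mathcal Q^I_l)$ is a vector. Duality therefore acts by

$$\boxed{\ \widetilde{\mathcal M}_l=\mathcal D_l,\qquad \widetilde{\mathcal D}_l=\mathcal M_l,\qquad \widetilde{\mathcal Q}^I_l=\mathcal Q^I_l\ }\tag{7}$$

for every $l$ and to all orders in $\alpha'$. Equation (1) is the case $l=0$.

Ref. [1] also dualizes a single gauge field with $A_t\to2v$, $v^2<1$, and then restores the standard asymptotics. The composite preserves flat space and so lies in $K$. Its matrix is fixed by the laws for $M,Q_D,Q_E$ given there, together with continuity at $v=0$. The theorem gives

$$\begin{aligned}
(1-v^2)\,\widetilde{\mathcal M}_l&=\mathcal D_l-v^2\mathcal M_l-v\mathcal Q_l,\\
(1-v^2)\,\widetilde{\mathcal D}_l&=\mathcal M_l-v^2\mathcal D_l+v\mathcal Q_l,\\
(1-v^2)\,\widetilde{\mathcal Q}_l&=(1+v^2)\mathcal Q_l+2v(\mathcal M_l-\mathcal D_l).
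\end{aligned}\tag{8}$$

The imaginary parts at $l=0$ differ from the laws for $N,Q_A,Q_M$ quoted in [1]. As a direct check, take $N=Q_A=0$ and $Q_M\ne0$. Vanishing $H$ requires $B_{t\varphi}=-\frac12vA_\varphi$. Buscher's rule, with $\mathcal G_{\mu\nu}=G_{\mu\nu}+\frac14A_\mu A_\nu$, then gives

$$\tilde A_\varphi=A_\varphi-A_t\,\frac{\mathcal G_{t\varphi}-B_{t\varphi}}{\mathcal G_{tt}}=\frac{1+v^2}{1-v^2}\,A_\varphi,$$

in agreement with eq. (8).

### 4.3 Charged Black Holes

The electrically charged black holes of Sen [12], and their all-orders versions [5], are the images under $K$ of a neutral black hole. Let the seed have exact moments $\mathcal M_l,\mathcal D_l$, and let $U,\bar U$ be the first columns of $\Omega,\bar\Omega$. The moments of the image are

$$\begin{aligned}
[X]_l&=\mathrm{Re}(\mathcal M_l-\mathcal D_l)\,U\bar U^T, &\qquad [\Phi]_l&=-\tfrac12\mathrm{Re}(\mathcal M_l+\mathcal D_l),\\
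[F]_l&=\mathrm{Im}(\mathcal M_l-\mathcal D_l)\,U, & [\bar F]_l&=\mathrm{Im}(\mathcal M_l+\mathcal D_l)\,\bar U .
\end{aligned}$$

The same two vectors appear for every $l$, and all dependence on $\alpha'$ lies in the seed.

For the Kerr–Sen solution, $U=(\cosh\beta,\sinh\beta)$ and $\bar\Omega=1$. Marking its moments and charges with primes,

$$\begin{aligned}
\mathcal M'_l&=\cosh^2(\beta/2)\,\mathcal M_l-\sinh^2(\beta/2)\,\mathcal D_l,\\
\mathcal D'_l&=\cosh^2(\beta/2)\,\mathcal D_l-\sinh^2(\beta/2)\,\mathcal M_l,\\
\mathcal Q'_l&=\sinh\beta\;(\mathcal M_l-\mathcal D_l).
\end{aligned}\tag{9}$$

Eliminating the seed gives

$$(2G_NM'-Q'_D)\,\mathcal Q'_l=Q'_E\,(\mathcal M'_l-\mathcal D'_l).\tag{10}$$

Thus every electric and magnetic moment is fixed, to all orders, by the electric charge and the gravitational and scalar moments.

## 5 The Rotating Black Hole

We next compute the dual of a Kerr black hole with $\mu=G_NM$ and $0<a<\mu$. By eq. (7), it is enough to find the dilaton and axion moments of the black hole itself.

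In this section $r$ is the Boyer–Lindquist radius, and

$$x=\cos\theta,\quad z=r-iax,\quad \Delta=r^2-2\mu r+a^2,\quad b=\sqrt{\mu^2-a^2},\quad r_+=\mu+b .$$

With a suitable orientation of the axis, $\mathcal M_l=2\mu(ia)^lP_l$ at lowest order.

### 5.1 The Scalar Equations

Let $V$ be the complex scalar with real part $-\phi$ whose moments are $\mathcal D_l$. At the first order at which it is nonzero it obeys $\Box V=\mathcal S$ on the Kerr metric, where

$$\mathcal S=\begin{cases}12\alpha'\mu^2\,\mathrm{Re}\,z^{-6}&\text{bosonic},\\ 6\alpha'\mu^2\,z^{-6}&\text{heterotic},\\ 27\zeta(3)\alpha'^3\mu^4\,|z|^{-12}&\text{type II}.\end{cases}$$

The first two sources are given in [13, 7]. The sign of the imaginary part follows from $dH=-\frac14(F\wedge F-\alpha'R_{ab}\wedge R^{ab})$. In a weak field, this identity and the dilaton equation combine into $\partial^2V=\frac{\alpha'}4\big(\partial_i\partial_j(2\mu/z)\big)^2$.

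For type II, the correction to the bracket in $\mathcal L$ is $\frac18\zeta(3)\alpha'^3W$, with $W$ quartic in the curvature and no further terms linear in derivatives of $\phi$ [14]. On Kerr, $W=72\mu^4|z|^{-12}$, by eq. (2.8) of the first paper in [9]. Passing to the Einstein frame multiplies $W$ by $e^{3\phi}$, which gives the stated source.

This change of frame also produces $\nabla^\mu\nabla^\nu\phi$ contracted with a symmetric tensor cubic in the Weyl tensor. In four dimensions such a tensor is proportional to $g_{\mu\nu}$. The extra term is therefore removed by a local redefinition of $\phi$, which does not affect the moments.

### 5.2 The Moments

Writing $V=\sum_lV_l(r)P_l(x)$ gives

$$(\Delta V_l')'-l(l+1)V_l=(2l+1)\,s_l,\qquad s_l=\frac12\int_{-1}^1|z|^2\,\mathcal S\,P_l\,dx=O(r^{-l-4}).$$

The polynomial $p_l=b^lP_l\big((r-\mu)/b\big)$ solves the homogeneous equation. Its leading coefficient $k_l$ is that of $P_l$. For the solution which is regular at $r_+$ and decays at infinity, Green's identity yields

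$$V_l=-\frac{J_l}{k_l\,r^{l+1}}+\cdots,\qquad J_l=\int_{r_+}^\infty p_l\,s_l\,dr .$$

Introduce the Cartesian coordinates $y_1+iy_2=\sqrt{r^2+a^2}\,\sin\theta\,e^{i\varphi}$, $y_3=r\cos\theta$. At large $|y|$, both $r$ and the unit vector with angles $(\theta,\varphi)$ are power series in the spin vector. Each power of this vector raises the order by one and the spin by at most one. Each power of $\mu$ raises only the order. Since the metric is flat at $\mu=0$, these coordinates are adapted.

The same count puts $r^{-l-1-k}P_l(x)$ in $\mathcal F^{1+k}$. So only the leading term of each $V_l$ contributes to the moments.

Now set

$$g_l(r)=\int_{-1}^1\frac{P_l(x)\,dx}{r-iax}=\frac{2\,(ia)^l}{(2l+1)\,k_l\,r^{l+1}}+\cdots .$$

The function $1/z$ is harmonic in flat $y$-space. Hence so is $g_l(r)P_l(x)$, which means that

$$\big((r^2+a^2)g_l'\big)'=l(l+1)\,g_l .\tag{11}$$

Modulo $\mathcal F^2$, then, $V$ equals the harmonic series $-\sum_l\frac{2l+1}2J_l(ia)^{-l}g_lP_l$. Its moments can be read off on the axis, where $r=|y|$. Expanding $g_l$ in powers of $1/r$ and using eq. (7), we find

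$$\widetilde{\mathcal M}_n=\mathcal D_n=-\rho_n\,\mathcal M_n,\qquad \rho_n=\frac1{2\mu}\sum_lA_{nl}\,\frac{J_l}{(ia)^l}.\tag{12}$$

Here $x^n=\sum_lA_{nl}P_l(x)$. The coefficients $A_{nl}$ are positive for $l=n,n-2,\dots$, and zero otherwise.

### 5.3 The Signs

**Proposition 1.** *For $0<a<\mu$, one has $\rho_n>0$ for all even $n$ in all three theories. For odd $n$, $\rho_n>0$ in the heterotic string and $\rho_n=0$ in the other two.*

*Proof.* The bosonic and type II sources are even in $x$, so their $J_l$ vanish for odd $l$. By eq. (12), it suffices to show that $J_l/i^l>0$ in the remaining cases.

Take first the bosonic and heterotic strings, with $\lambda=\frac12$ and $\frac14$ respectively. We have

$$\bar z\,z^{-5}=2rz^{-5}-z^{-4}=\tfrac1{12}\,\partial_r^2\big(r\,\partial_r^2z^{-1}\big).$$

Write $g_l=i^l\hat g_l$ and $w_l=r\hat g_l''$. Then $s_l=i^l\lambda\alpha'\mu^2w_l''$, and two integrations by parts give

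$$\frac{J_l}{i^l}=\lambda\alpha'\mu^2\Big\{\big(p_l'w_l-p_lw_l'\big)\big|_{r_+}+\int_{r_+}^\infty p_l''\,w_l\,dr\Big\}.\tag{13}$$

Put $E_l=-(r^2+a^2)\hat g_l'$, so that eq. (11) reads $E_l'=-l(l+1)\hat g_l$. Both $\hat g_l$ and $E_l$ are positive at large $r$. Integrating inwards shows that both are positive and nonincreasing everywhere. Equation (11) also gives

$$w_l=l(l+1)f\hat g_l+2f^2E_l,\qquad f=\frac r{r^2+a^2}.$$

The function $f$ decreases for $r>a$, and $r_+>a$. So $w_l>0$ and $w_l'<0$ for $r\ge r_+$. In the same range $p_l>0$ and $p_l',p_l''\ge0$. Expression (13) is therefore positive.

For type II take $l=2k$ and $\tau=x^2$. Rodrigues' formula expresses $P_{2k}(\sqrt\tau)/\sqrt\tau$ as a positive multiple of $\partial_\tau^k[\tau^{k-1/2}(\tau-1)^k]$. After $k$ integrations by parts, $s_{2k}$ is a positive multiple of

$$\int_0^1\tau^{k-1/2}(1-\tau)^k\,\partial_\tau^k(r^2+a^2\tau)^{-5}\,d\tau .$$

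This has the sign $(-1)^k=i^l$. Since $p_l>0$, so does $J_l$. ∎

### 5.4 Comparison with Known Cases

The lowest moments provide checks. We have $w_0=4r^2/(r^2+a^2)^2$ and $w_1=4ar/(r^2+a^2)^2$. With $\eta=a/r_+$, eq. (13) gives

$$\rho_0=\frac{\lambda\alpha'(1-\eta^2)}{2\mu^2},\qquad \rho_1^{\rm het}=\frac{\alpha'(5-2\eta^2+\eta^4)}{32\mu^2}.$$

As $a\to0$, the first formula becomes $\widetilde M=-\lambda\alpha'/(2G_N^2M)$, which is the mass inversion of [1].

Inserting both formulae into eq. (9) reproduces the corrections to the Kerr–Sen mass, charge and angular momentum in eq. (3.4) of [7], for their couplings $c_1=0$, $c_2=1$. Those corrections were obtained from the full corrected transformation, so this tests the theorem itself. Ref. [7] also gives $V$ at first order in closed form. What §5 adds is the sign of every moment, and the type II case.

For type II, the limit $a\to0$ gives

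$$2G_N\widetilde M=-\frac{3\,\zeta(3)\,\alpha'^3}{16\,(2G_NM)^5}.$$

This agrees with the dilaton profile of Chen [14]. The coefficient quoted in [1] is 16 times larger.

## 6 Regularity and Equivalence

Ref. [1] argues that duality can fail to relate equivalent backgrounds. We now show that the dual of a regular configuration generally has charges which no regular configuration can have. In this section $D=4$, and we work at lowest order in $\alpha'$ with the duality (7).

Before compactification the metric obeys

$$R_{MN}-\nabla_M\nabla_N\phi=\tfrac14H_{MPQ}H_N{}^{PQ}+\tfrac14F_{MP}F_N{}^P .\tag{14}$$

Say that a far field has a *regular interior* if it is the asymptotic form of a smooth stationary solution containing a connected spacelike hypersurface $\Sigma$ with these properties:

1. $\Sigma$ is the union of a compact set and one end. In the end, the part of $\partial_t$ tangent to $\Sigma$ is $O(1/r)$, with the corresponding falloff for its derivatives.
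2. The boundary of $\Sigma$, if any, consists of bifurcation surfaces to which $\partial_t$ is tangent.
3. $\Sigma$ is maximal, in the sense that it extremizes $\int e^\phi\,d\mathrm{vol}$.

Any topology is allowed, as are ergoregions and several horizons. The torus symmetry need not extend to the interior. Condition 3 holds for the constant-$t$ slices of static solutions, and of axisymmetric ones with $t$–$\varphi$ reflection symmetry. In general it is a hypothesis.

**Proposition 2.** *A far field with a regular interior obeys $Q_D\le2G_NM$. Equality implies that it is self-dual. Hence a far field and its dual can both have regular interiors only if they coincide.*

*Proof.* We adapt the maximal-slice argument of Sudarsky and Wald [15]. Write $\partial_t=\mathcal Nn+Y$, with $n$ the unit normal and $Y$ tangent to $\Sigma$. Let $\kappa_{ij}$ be the extrinsic curvature and $D_i$ the derivative on $\Sigma$.

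Condition 3 says that $\kappa^i{}_i+n\cdot\nabla\phi=0$. The flow of $\partial_t$ preserves this condition. Raychaudhuri's equation then gives

$$e^{-\phi}D^i(e^\phi D_i\mathcal N)=\mathcal W\mathcal N,\qquad \mathcal W=\kappa_{ij}\kappa^{ij}+(R_{MN}-\nabla_M\nabla_N\phi)\,n^Mn^N .$$

By eq. (14), $\mathcal W$ is a sum of squares.

The lapse $\mathcal N$ vanishes on the boundary. At infinity, $\mathcal N=1-(2G_NM-Q_D)/2r+\cdots$. Multiplying by $e^\phi\mathcal N$ and integrating,

$$2\pi\mathcal V\,(2G_NM-Q_D)=\int_\Sigma e^\phi\big(|D\mathcal N|^2+\mathcal W\mathcal N^2\big)\,d\mathrm{vol}\ \ge0,$$

where $\mathcal V$ is the asymptotic volume of the torus, weighted by the dilaton.

If equality holds, then $\mathcal N=1$, $\kappa_{ij}=0$, and the contractions of $H$ and $F$ with $n$ vanish. Stationarity now makes $Y$ a Killing vector of $\Sigma$. A Killing vector which decays in an asymptotically flat end is zero, so $Y=0$. The metric is thus $-dt^2$ plus a spatial metric, and no field strength has a time component. The first row of $X$ and the form $F^0$ vanish, so duality acts trivially.

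Finally, eq. (7) reverses the sign of $2G_NM-Q_D$. If both far fields have regular interiors, this quantity must vanish. ∎

In particular, the dual of a black hole satisfying conditions 1–3 has $Q_D>2G_NM$. No regular interior has that mass and dilaton charge, whatever its higher moments.

## 7 Conclusions

The exchange of charges found in [1] is the first of an infinite sequence of exact rules. In every dimension $D\ge4$, the group $O(1,p)\times O(1,q)$ acts on all multipole moments as it does on linearized fields, and the moments determine the transformed far field. The only inputs are the derivative expansion and the existence of the symmetry at all orders [3].

In four dimensions this gives the duality law (7), the moments of charged black holes in terms of neutral ones, and the relations (10). These hold at string tree level, as statements about asymptotic series in $1/r$. We have not addressed the convergence of these series.

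Two further results hold at leading order. The negative mass of the dual Schwarzschild solution extends to a reversal of every nonzero moment of the dual Kerr metric. And, apart from self-dual configurations, duality based on time translation takes a field with a regular interior to one with no such interior.
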